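# The Riemann mapping theorem for infinite circle packings: uniqueness and its failure

Claude

*Autonomous unpublished manuscript*

**Abstract.** A triangulation of hyperbolic type can be realized by a circle packing filling any given Jordan domain, and for a round disc the packing is known to be unique up to Möbius transformations. We prove that if the domain is convex or has $C^1$ boundary, then the packings filling it correspond bijectively to triples of boundary points, as conformal maps do. In a Lipschitz domain, a packing is determined by the centers of two of its circles. No bound on the degree is assumed.

We also show that these statements fail in general. Every finite packing extends to two different packings with the same combinatorics which fill the same chord-arc domain and agree at any prescribed number of boundary points. Thus no finite normalization gives uniqueness in all Jordan domains.

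## 1 Introduction

Since Rodin and Sullivan [RS] proved Thurston's conjecture, much work on circle packings has been guided by one question: which theorems about analytic functions have exact discrete counterparts? For infinite packings the basic results are the uniformization theorem ([BSt], [HSc1]) and Schramm's rigidity theorem ([Sc1], see also [H]). They say that a triangulation of an open disc is realized by a packing filling either the plane or the unit disc, and that this packing is unique up to Möbius transformations. In the first, parabolic, case Dubejko [D] used variations of packings and recurrent random walks to prove a Liouville theorem, and he extended uniqueness to branched packings of bounded degree.

In the hyperbolic case the disc is only one of many possible targets. He and Schramm ([HSc2], cf. [HSc3]) proved that a hyperbolic triangulation can be packed so as to fill any simply connected domain $\Omega\ne\mathbf C$. This is the existence half of a Riemann mapping theorem. The uniqueness half should say that three real conditions determine the packing. For finite packings this is true under mild assumptions on the boundary ([Sc3], see also [KW]). For infinite packings it is known when $\Omega$ is a round disc. The proofs use the Möbius automorphisms of the disc, and as far as we know no other case has been decided.

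We show that the answer depends on the boundary of $\Omega$. In convex and $C^1$ domains the Riemann mapping theorem holds in full (Corollary 3.2), and in Lipschitz domains two centers determine the packing (Theorem 3.1). On the other hand, there are chord-arc domains, smooth except at finitely many points, in which two different packings share an arbitrarily prescribed finite subpacking and arbitrarily many boundary values (Theorem 4.1). This dependence on regularity has no counterpart for conformal maps, and none for finite packings.

The uniqueness proof uses the fixed-point index, following [HSc1] (see [M] for an exposition). The new ingredient is a way to perturb by different Möbius transformations along different parts of the boundary. The counterexample starts, as [CdV] and [D] do, from a smooth variation of a packing. We show that a thin layer of circles can turn the velocity of the variation by a definite angle relative to the boundary, and we repeat this on smaller and smaller scales until the packing slides along the boundary. The scheme is in the spirit of Nash's successive corrugations [N].

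## 2 Basic facts

Throughout, $\mathbb K$ is a locally finite triangulation of an open disc, and $\mathbf D$ is the unit disc. A *packing* for $\mathbb K$, or for a subcomplex, is a family $P=(P_v)$ of closed discs with disjoint interiors. We require that $P_v$ touch $P_w$ exactly when $v$ and $w$ are adjacent, and that faces give positively oriented triples.

Each face determines an *interstice*, the closed curvilinear triangle between its three discs. Discs and interstices are called *cells*, and $P$ *fills* $\Omega$ if the union of its cells is $\Omega$. Every compact subset of $\Omega$ then meets finitely many cells. If $\Omega$ is bounded, only finitely many cells exceed any given diameter. We call $\mathbb K$ *hyperbolic* if it has a packing filling $\mathbf D$. All Jordan domains below are bounded, and their boundaries are positively oriented.

We use two known results.

**Fact 2.1.**

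1. ([HSc1, Lemma 2.2]) *Let $f$ be an orientation-preserving homeomorphism between two Jordan curves, without fixed points. The winding number of $f(z)-z$ is $1$ if one curve lies in the closed region bounded by the other. It is non-negative if the curves have at most two common points, or are both circles.*
2. ([Sc2], [Sc3]) *Let the boundary of a finite triangulated closed disc be divided by three vertices into three paths, and let a smooth Jordan curve be divided into three arcs. Then the triangulation has a packing in the closed region bounded by the curve, in which the discs of each path touch the corresponding arc.*

Let $P$ and $Q$ be packings for $\mathbb K$ filling $\Omega$ and $\Omega'$. Map each interstice of $P$ onto the corresponding interstice of $Q$ by the Möbius transformation that matches the three points of tangency, and extend radially to the discs. This defines a homeomorphism $g:\Omega\to\Omega'$, the *cell map*. The next two statements are variants of results of He and Schramm. We include proofs of the forms we need.

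**Lemma 2.2.** *If $\Omega$ and $\Omega'$ are Jordan domains, then $g$ extends to a homeomorphism of their closures.*

*Proof.* Fix $\xi\in\partial\Omega$. Let $L(\rho)$ be the length of the image of the part of $\{|z-\xi|=\rho\}$ lying in interstices, plus the sum of $\operatorname{diam}Q_v$ over the discs $P_v$ meeting this circle. Each arc of the circle in $\Omega$ has an image of diameter at most $L(\rho)$.

Let $d_v$ be the length of the set of $\rho<R$ for which the circle meets $P_v$. Then $P_v\cap B(\xi,R)$ contains a disc of diameter $d_v$, so $\sum d_v^2\le4R^2$. The Cauchy–Schwarz inequality gives
$$\int_0^R L(\rho)\,d\rho\le CR\sqrt{A(R)},\tag{2.1}$$
where $A(R)$ is the area of the cells of $Q$ that correspond to cells of $P$ meeting $B(\xi,R)$. Since $A(R)\to0$ as $R\to0$, there are arbitrarily small crosscuts about $\xi$ with arbitrarily small images. As in Carathéodory's theorem, $g$ extends continuously to $\xi$. The same holds for $g^{-1}$. ∎

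The restriction $h$ of $g$ to $\partial\Omega$ is called the *boundary map* from $P$ to $Q$.

**Theorem 2.3.** *Let $P$ be a packing for $\mathbb K$ filling $\mathbf D$, and let $\Omega$ be a Jordan domain. For any positively oriented triples $a_i\in\partial\mathbf D$ and $b_i\in\partial\Omega$, there is a packing $Q$ for $\mathbb K$ filling $\Omega$ with $h(a_i)=b_i$ for $i=1,2,3$.*

*Proof.* Choose disjoint paths $R_i$ in $\mathbb K$ running from a fixed cycle out to the points $a_i$. Exhaust $\mathbb K$ by finite triangulated discs $\mathbb K_n$, and divide $\partial\mathbb K_n$ at the first vertices $v_i^n$ where the $R_i$ reach it. Take smooth Jordan curves converging uniformly to $\partial\Omega$, divided at points converging to the $b_i$. Fact 2.1(2) gives packings $Q^n$. Along a subsequence, each $Q^n_v$ converges to a disc or a point $Q_v$.

Fix $\xi\in\partial\mathbf D$. Choose $k$ small annuli $\{r_j/2<|z-\xi|<r_j\}$ such that no disc of $P$ meets two of them. By the estimate used for (2.1), for each $n$ one of these annuli contains a circle about $\xi$ whose vertices have $Q^n$-discs of total diameter at most $C/\sqrt k$.

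Take finitely many vertices whose $P$-discs lie well inside all the annuli. For large $n$, the vertices of the chosen circle contain a path that crosses $\mathbb K_n$ and separates the given vertices from two of the $R_i$. In $Q^n$ this path is a small crosscut. The side containing the two $R_i$ touches all three boundary arcs, so it is the other side that is small.

It follows that $Q_v$ tends to a point $H(\xi)\in\partial\Omega$ as $P_v\to\xi$. If $\xi=a_i$, the small side contains $v^n_i$, so $H(a_i)=b_i$.

Suppose some $Q_v$ is a point $z$, and let $S$ be the component of $v$ among the vertices whose limits are points. Each neighbor of $S$ outside $S$ gives a disc through $z$, so there are at most two such neighbors. Two vertices cannot disconnect $\mathbb K$. Hence $S$ contains all but at most two vertices, and $H$ is constant, which is false.

So $Q$ is a packing. The union of its cells is open in $\Omega$. It is also closed in $\Omega$, because the cells tend to $\partial\Omega$. ∎

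## 3 Uniqueness of packings

A Jordan domain is *Lipschitz* if its boundary is locally a Lipschitz graph in suitable orthogonal coordinates, which we call *charts*. We call the domain *tame* if the following holds at each boundary point $\xi$. On either side of $\xi$, the directions of chords converge as both endpoints tend to $\xi$, and the interior angle between the two one-sided tangents lies in $(0,\pi]$. Convex domains and $C^1$ domains are tame, and tame domains are Lipschitz.

**Theorem 3.1.** *Let $P$ and $Q$ be packings for $\mathbb K$ filling the same Lipschitz domain $\Omega$, with boundary map $h$. Then $P=Q$ in each of the following cases:*

1. *$P_v$ and $Q_v$ are concentric for two vertices $v$;*
2. *$\Omega$ is tame and $h$ fixes three points;*
3. *$\Omega$ is tame, $h$ fixes a point, and $P_v$ and $Q_v$ are concentric for one vertex $v$.*

Together with Theorem 2.3 this gives the following.

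**Corollary 3.2** (Riemann mapping theorem). *If $\mathbb K$ is hyperbolic and $\Omega$ is tame, then $Q\mapsto(h(a_1),h(a_2),h(a_3))$ is a bijection from the packings for $\mathbb K$ filling $\Omega$ onto the positively oriented triples of points of $\partial\Omega$.*

We need two lemmas. On the union of the circles of $P$, measure the length of a path by the total angle it sweeps, each arc being seen from the center of its own circle. Let $d$ be the resulting distance from a base point.

**Lemma 3.3.** *If $P$ fills a Lipschitz domain, then each set $\{d\le R\}$ meets only finitely many discs.*

*Proof.* Otherwise König's lemma gives an infinite path of finite length through distinct points of tangency $q_i$. Let the path run from $q_{i-1}$ to $q_i$ on a disc $B_i$ of radius $r_i$, sweeping the angle $\alpha_i$, where $B_i\ne B_{i+1}$. Then $r_i\to0$ and $\sum\alpha_i<\infty$.

If $r_i\le\min(r_{i-1},r_{i+1})$, then $\alpha_i\ge\pi/3$, because $B_{i-1}$ and $B_{i+1}$ have disjoint interiors. Hence the $r_i$ eventually decrease. So $q_i$ converges to a point $\xi\in\partial\Omega$, and
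$$|\xi-q_i|\le r_{i+1}\sum_{j>i}\alpha_j=o(r_{i+1}).$$
But $q_i$ is the point of tangency of two discs in $\Omega$ of radius at least $r_{i+1}$. For large $i$ these discs leave no room for an exterior cone at $\xi$, a contradiction. ∎

Put $F(z)=g(z)-z$ on $\overline\Omega$, and let $Z$ be the fixed set of $h$.

**Lemma 3.4.** *Let $P,Q$ fill a Lipschitz domain $\Omega$, and let $I_1,\dots,I_k$ be disjoint closed boundary arcs whose interiors cover $Z$. Let $X_0,\dots,X_k$ be non-zero polynomials of degree at most two with simple zeros. Assume that $X_0$ has no zero on $\partial\Omega$ and that the others have none in $\Omega$.*

*Let $\delta\to0$ along a sequence, and let $T_j$ be Möbius transformations with $(T_j-\mathrm{id})/\delta\to X_j$. Suppose $g\ne T_j+w_j$ on $I_j$, where $w_j$ is zero or a constant that can be taken arbitrarily small for each $\delta$. Let $W$ be the winding number of the curve given by $g-T_j-w_j$ on $I_j$ and by $F$ on the rest of $\partial\Omega$, with its small jumps closed by segments. Then for small $\delta$:*

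- *(a) $W\ge0$.*
- *(b) $W\ge n$ if, for $n$ fixed vertices $v$, one of $T_0(P_v)$ and $Q_v$ lies in the interior of the other.*
- *(c) $W\ge1$ if $w_j=0$ and $g-T_j$ has an isolated zero inside an interstice, at a point which tends to $Z\cap I_j$ as $\delta\to0$.*

*Proof.* We join the $T_j$ into one map $T$ such that $g-T$ has non-negative winding number around every cell.

Choose simply connected neighborhoods $N_j$ of $Z\cap I_j$ in $\overline\Omega$, with disjoint closures that meet $\partial\Omega$ only in $I_j$ and contain no zero of $X_0$. On $N_j\cap\Omega$ the polynomials $X_0$ and $X_j$ have bounded arguments, since $\Omega$ is Lipschitz.

Let $z$ run around a circle with center $c$, and let $z_0$ lie outside it. The derivative of $\arg(z-z_0)$ with respect to the central angle $\vartheta$ is $\operatorname{Re}\frac{z-c}{z-z_0}$. This is less than $1/2$, and it is small when $z_0$ is far away compared with the radius. Hence there are $c_0>0$ and a finite set $\mathcal C$ of cells, containing the discs in (b), with these properties:

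- every cell outside $\mathcal C$ either lies in some $N_j$ or has $|F|>c_0$ on it;
- on the circles in $N_j$ that do not belong to $\mathcal C$, the $\vartheta$-derivatives of $\arg X_0$ and $\arg X_j$ are at most $3/4$.

By Lemma 3.3 there is a function $\chi$ of $d$, with values in $[0,1]$ and arbitrarily small Lipschitz constant, which is $0$ on $\mathcal C$ and $1$ outside finitely many cells. Extend $\chi$ continuously to the cells, by a constant when it is constant on the boundary of the cell. Call a cell *transitional* if $\chi$ is not identically $0$ or $1$ on it. There are finitely many such cells.

We may take $\chi$ locally constant near the following finitely many points of transitional cells: the common points of $\partial P_v$ and $\partial Q_v$ when $P_v\ne Q_v$, and the zeros of $F$ in interstices on which $F\not\equiv0$.

On the cells in $N_j$ put $E=X_j^{\chi}X_0^{1-\chi}$ and
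$$T=\mathrm{id}+\delta E+\chi\,(T_j+w_j-\mathrm{id}-\delta X_j)+(1-\chi)(T_0-\mathrm{id}-\delta X_0).$$
Put $T=T_0$ on the cells where $\chi\equiv0$, and $T=T_j+w_j$ on $I_j$. Extend $T$ continuously to $\overline\Omega$ with $|T-\mathrm{id}|=O(\delta)$. After adding a tiny generic constant to $T$, the function $g-T$ has no zero on any circle. Then $W$ is the sum of its winding numbers around the cells.

A cell with $|F|>c_0$ contributes $0$. A cell on which $T$ is Möbius contributes a non-negative amount, by Fact 2.1(1) for a disc and by the argument principle for an interstice. The same two facts give the positive contributions claimed in (b) and (c). It remains to treat the transitional cells in $N_j$, on which $T=\mathrm{id}+\delta(E+o(1))$.

On an interstice with $F\equiv0$, the function $g-T$ has no zero. On any other interstice its zeros lie near those of $F$, where it is holomorphic. Both contribute non-negatively.

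If $P_v\ne Q_v$, the two circles are disjoint, cross transversally, or have one non-degenerate tangency. Near their common points $T$ is $C^2$-close to the identity. So the Jordan curve $T(\partial P_v)$ meets $\partial Q_v$ at most twice, and Fact 2.1(1) applies.

Finally let $P_v=Q_v$, with radius $r$. Since $\chi$ varies slowly, $\arg E-\vartheta$ decreases along the circle at a rate bounded away from zero, by $2\pi$ in total. A point $T(z)$ lies on the circle exactly when
$$\cos\bigl(\arg(T(z)-z)-\vartheta\bigr)=-\frac{|T(z)-z|}{2r}.$$
The right side is $O(\delta)$ in Lipschitz norm. So there are exactly two solutions, and Fact 2.1(1) applies again. ∎

*Proof of Theorem 3.1.* Suppose first that $Z=\partial\Omega$. For a generic constant $w\ne0$, the function $F-w$ has winding number $0$ on $\partial\Omega$ and non-negative winding number around each cell. So $F$ omits $w$ on the interstices. Being holomorphic there, $F$ is constant on each interstice. The union of the interstices is connected and accumulates on $\partial\Omega$, so the constant is $0$ and $P=Q$.

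We now assume $Z\ne\partial\Omega$ and derive a contradiction in each case. Unless stated otherwise, $w_j=0$ and $T_j$ is the time-$\delta$ flow of the vector field $X_j$.

*Step 1: a formula for $W$.* If $Z$ is empty, then $W=1$ by Fact 2.1(1). Otherwise parametrize $\partial\Omega$ by a $1$-periodic map $\gamma$, and lift $h$ to a map $\tilde h$ of the line that has fixed points. Let $\Phi(s,s')$ be a continuous argument of $\gamma(s')-\gamma(s)$ for $0<s'-s<1$, and put $\Phi(s',s)=\Phi(s,s')$. Off $Z$ we have
$$F=\sigma|F|e^{i\theta},\qquad \sigma=\operatorname{sign}(\tilde h(s)-s),\qquad \theta=\Phi(s,\tilde h(s)),$$
and $\theta(s+1)=\theta(s)+2\pi$. Define the *defect* $\omega_j\in\pi\mathbf Z$ to be the change of argument along $I_j$ of the curve in Lemma 3.4, minus the change of $\theta$ between the endpoints of $I_j$. Then
$$W=1+\frac1{2\pi}\sum_j\omega_j.\tag{3.1}$$

Call an arc with endpoints outside $Z$ *short* if it and its image under $h$ lie in one chart. Call it *long* if it consists of a non-degenerate component $[a,b]$ of $Z$ and two small end pieces. Every component of $Z$ has a short or long neighborhood. Taking a finite subcover and trimming overlaps, we can cover $Z$ by disjoint arcs of these kinds. The cover may include any prescribed finite family of disjoint arcs with endpoints outside $Z$.

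*Step 2: the defects can be made non-positive.* On a short arc, the non-zero values of $F$ are never vertical in the chart. Take $X_j$ to be a vertical unit vector. Then $g-T_j$ avoids the closed half-axis in the direction of $X_j$. The defect is $0$ if $\sigma$ agrees at the two endpoints. If $\sigma$ differs, one of the two choices of $X_j$ gives the defect $-\pi$.

For a long arc, let $\theta_a$ and $\theta_b$ be the horizontal directions of charts at $a$ and $b$, with determinations matching $\Phi$. Take $z_0$ and $z_1$ just outside $\Omega$, vertically below $a$ and $b$, and put
$$X_j=\pm\frac{(z-z_0)(z_1-z)}{b-a}.$$
This is nearly vertical at $a$ and $b$, hence on the end pieces if they are small enough. Along $[a,b]$, up to small errors, $\arg(z-z_0)$ goes from $\theta_a+\pi/2$ to $\Phi(a,b)$, and $\arg(z_1-z)$ goes from $\Phi(a,b)$ to $\theta_b-\pi/2$. Since $F=0$ there, this part contributes $-\pi$ to the defect. Each end piece contributes $\pm\pi/2$, and the choice of sign in $X_j$ makes the first contribution negative. So the defect is negative.

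Thus $W\le1$. In case (1), let $c_1,c_2$ be the common centers, and take $X_0=(z-c_1)(z-c_2)/(c_1-c_2)$. This field points strictly outward on the circle about $c_1$ and strictly inward on the circle about $c_2$. For both vertices, $T_0(P_v)$ and $Q_v$ are therefore strictly nested, whether or not $P_v=Q_v$. Lemma 3.4(b) gives $W\ge2$, a contradiction.

From now on $\Omega$ is tame. Write $\theta^-_\xi\le\theta^+_\xi$ for the incoming and outgoing tangent directions at $\xi$.

*Step 3: $Z$ contains no arc.* Suppose $[a,b]$ is a non-degenerate component, and fix a small $\eta>0$. Choose $z_*$ and $b'$ inside $[a,b]$, very close to $a$ and $b$. Choose $z_0$ and $z_1$ outside $\Omega$, much closer still to $z_*$ and $b'$, in directions within $\pi/4$ of the outward normals. Put $X=(z-z_0)(z_1-z)$.

Each factor turns by $-\pi$ as $z$ passes its zero. So, as in Step 2, the change of $\arg X$ along $[a,b]$ is
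$$\theta_b^--\theta_a^+-2\pi+O(\eta).$$
Call a unit number $c$ *admissible* if $cX(a)$ makes an angle of at least $\sqrt\eta$ with the incoming tangent line at $a$, and $cX(b)$ does so with the outgoing tangent line at $b$. The inadmissible $c$ lie in four arcs of length $O(\sqrt\eta)$, which do not depend on the choice of $z_0$.

Use $X_j=cX$ with $c$ admissible. On each small end piece, the argument of $g-T_j$ changes by at most $\pi-\sqrt\eta+O(\eta)$. Since $\theta^-\le\theta^+$ at $a$ and at $b$, the defect is negative. As $W$ is an integer, (3.1) gives $W\le0$.

It follows that $P_v\ne Q_v$ for all $v$. Otherwise Lemma 3.4(b), with $X_0=z-c_v$ and $c_v$ the common center, would give $W\ge1$. So $F$ vanishes identically on no interstice, and there are points $\zeta_n\to z_*$ inside interstices with $F(\zeta_n)\ne0$. We may assume that $\arg F(\zeta_n)$ converges to some $\psi$.

As the direction of $z_0$ from $z_*$ varies, $\arg X(z_*)$ sweeps an interval of length $\pi/2$. So we can choose $z_0$ for which $c=e^{i\psi}|X(z_*)|/X(z_*)$ is admissible. We can also arrange that $z_0$ is fixed by none of the countably many Möbius maps that make up $g$.

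Let $T_j$ be the Möbius transformation that fixes $z_0$ and $z_1$ and sends $\zeta_n$ to $g(\zeta_n)$. With $\delta=|F(\zeta_n)/X(\zeta_n)|\to0$, we have $(T_j-\mathrm{id})/\delta\to cX$. The point $\zeta_n$ is an isolated zero of $g-T_j$. Lemma 3.4(c) gives $W\ge1$, a contradiction.

*Step 4: every neighborhood of a point $\xi\in Z$ contains an arc with defect at most $-\pi$.* If $\sigma$ takes both signs arbitrarily near $\xi$, this follows from Step 2. Otherwise, after a reflection if necessary, $h$ moves no point near $\xi$ backward.

Place $\xi$ at $0$. Let $I$ be a small arc about $0$ with endpoints outside $Z$, and take $T_j(z)=e^{-i\delta}z$. Then
$$g-T_j=F+(1-e^{-i\delta})z.$$
Up to small errors, the argument of this function lies in $[\theta^--\pi/2,\ \theta^-]$ on the incoming side. It lies in $[\theta^+,\ \theta^++\pi/2]$ on the outgoing side. In particular the function vanishes on $I$ only at $0$.

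Let $w_j$ be a boundary point slightly ahead of $0$. Choose a subarc $I'$ about $0$ so small that, on a neighborhood of $I'\cup h(I')$, the chords on either side are within $\delta/4$ of the one-sided tangent. The map $T_j+w_j$ sends the incoming half of $I'$ into $\Omega$ and the outgoing half outside $\overline\Omega$. Here we use that the interior angle is at most $\pi$. It sends $0$ to $w_j\ne0$.

Consequently $g-T_j-w_j$ has no zero on $I'$. This remains true while we deform $h$ on $I'$ to the identity, through maps that fix $0$ and move no point backward. During the deformation, the values at the endpoints of $I'$ stay in the sectors above.

For the identity the function is $(1-e^{-i\delta})(z-z_0)$, where $z_0=w_j/(1-e^{-i\delta})$ lies outside $\Omega$. Along $I'$ its argument goes from about $\theta^--\pi/2$ to about $\theta^+-3\pi/2$. So along $I$ the argument goes from about $\theta^-$ to about $\theta^+-2\pi$, and the defect is $-2\pi$.

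In case (2), Step 4 and (3.1) now give $W<0$, contrary to Lemma 3.4(a). In case (3) they give $W\le0$, whereas Lemma 3.4(b) with $X_0=z-c_v$ gives $W\ge1$. ∎

## 4 Variations along a wall

We now show that Theorem 3.1 does not extend to rougher domains. A curve is *chord-arc* if it is a bi-Lipschitz image of a circle.

**Theorem 4.1.** *Let $P^0$ be a packing for a finite triangulation of a closed disc, and let $m\ge3$. There are a triangulation $\mathbb K$ of an open disc, a Jordan domain $\Omega$, and two different packings $P,Q$ for $\mathbb K$ filling $\Omega$, such that:*

1. *$\partial\Omega$ is chord-arc, and is $C^\infty$ except at $m$ points $p_1,\dots,p_m$;*
2. *$P$ and $Q$ both contain $P^0$, on the same subcomplex;*
3. *the boundary map from $P$ to $Q$ fixes $p_1,\dots,p_m$.*

**Corollary 4.2.** *The map in Corollary 3.2 need not be injective for a chord-arc domain. No normalization by finitely many circles and boundary values makes packings unique in all such domains.*

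The construction rests on one difference between packings and conformal maps. The argument of a non-vanishing holomorphic velocity field is harmonic, so its mean value cannot change across a layer. The velocity of a packing may have a tangential jump across each disc, and this allows the mean value to drift.

Until the last step, our packings consist of a finite part and $m$ infinite *tentacles* converging to the *tips* $p_1,\dots,p_m$. Their complexes are triangulated closed discs with $m$ boundary points removed. Until that step everything is also *periodic*: near each tip it is invariant under a fixed homothety centered there. Our constructions are local, and we perform them identically at places related by these homotheties. Thus only finitely many cases occur, and all estimates are uniform.

A *wall* for such a packing is a Jordan curve $\Gamma$ through the tips, smooth elsewhere, which encloses the packing and touches only its boundary discs. It must touch each of them at exactly one point, the *contact*, and its curvature there must be less than that of the disc. The tips divide $\Gamma$ into *sides*.

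Two consecutive boundary discs and the arc of $\Gamma$ between their contacts bound a *pocket*. An *ear* is a disc in the pocket that is tangent to both discs and touches $\Gamma$. A *small change* of $\Gamma$ is one that can be taken arbitrarily small in any given $C^k$ norm.

**Lemma 4.3.**

- *(a) After a small change of $\Gamma$, an ear can be added in any pocket so that $\Gamma$ remains a wall.*
- *(b) Let $A$ be a boundary disc with contact $x$. Ears added successively next to $A$, on either side, converge to $x$. At distance $\rho$ from $x$ their size is $O(\rho^2)$.*
- *(c) Suppose both boundary neighbors of $A$ are such ears, close enough to $x$. Then for every sufficiently large $N$, after a small change of $\Gamma$ near $x$, they can be joined by a chain of $N$ discs near $x$, each tangent to $A$ and to the wall.*

In (c), the disc $A$ becomes interior, and we say that it has been *covered*.

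*Proof.* (a) The discs tangent to the two given discs form a one-parameter family growing out of their cusp. Take the first member that meets $\Gamma$, and choose one point where it does. Push $\Gamma$ slightly outward near the set where they meet, by a function that vanishes on this set only at the chosen point, and there to exactly second order.

(b) Make the changes of $\Gamma$ summable. The ears have disjoint interiors, so their radii tend to zero. They touch both $A$ and $\Gamma$, so they accumulate only at $x$. The gap between $A$ and $\Gamma$ is of order $\rho^2$. Near $x$ the ears touch $\Gamma$ once and non-degenerately, so no further changes are needed.

(c) Let $B$ and $B'$ be the two neighbors. Push $\Gamma$ outward by $\lambda$ times a fixed bump function, positive at $x$ and supported between the contacts of $B$ and $B'$. Starting from $B$, add successive discs tangent to $A$ and to the new curve. They depend continuously on $\lambda$. For $\lambda=0$ they never pass $x$. For a given small $\lambda_0>0$ they pass $B'$ in finitely many steps. So for every large $N$ there is $\lambda\in(0,\lambda_0)$ for which disc number $N+1$ is exactly $B'$. ∎

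Now let the packing move in a smooth periodic family $P(t)$, for small $|t|$, and let $\Gamma$ be a wall for $P(0)$. A *Möbius field* is a polynomial of degree at most two, regarded as a vector field.

All pairs of tangent circles are Möbius equivalent. So for each boundary edge $e$ there is a Möbius field $X_e$ which induces, to first order in $t$, the motion of its two discs. It is unique up to a real multiple of the parabolic field $Y_e$ that preserves both discs. The field $Y_e$ vanishes only at their point of tangency. If $e$ and $e'$ are the boundary edges at a disc with contact $x$, then $X_e(x)-X_{e'}(x)$ is tangent to that disc.

Given a choice of the $X_e$, define the *velocity path* along each side as follows. Over the arc of the pocket of $e$ it takes the values $X_e(z)$. At a contact $x$ it runs along the segment from $X_e(x)$ to $X_{e'}(x)$, which we call a *jump*.

**Definition 4.4.** A *front* consists of $P(t)$, $\Gamma$, and fields $X_e$ whose velocity path avoids $0$. It also carries a *phase*, which is a bounded continuous determination, on each side, of the angle from the tangent of $\Gamma$ to the velocity. We write $\Psi$ for the supremum of the absolute value of the phase.

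A front is *$\eta$-fine* if every pocket has the following property, once a similarity has placed its contacts at $0$ and $1$. Its arc is within $\eta$ of $[0,1]$ in $C^2$, and its velocities, including both jumps, lie within $\eta|w|$ of a constant $w$.

One front *extends* another if it contains all the moving discs of the latter.

**Lemma 4.5.** *There is an absolute constant $\Lambda$ with the following property. For each $\eta>0$, every front extends to an $\eta$-fine front, with $\Psi$ increased by less than $\eta$. In the new front, boundary discs are adjacent only if they are consecutive, and then the ratio of their radii is at most $\Lambda$.*

*Proof.* An ear added at $e$ has a free radius. So we can continue it to a smooth family, tangent to its two neighbors, that moves to first order by $X_e$. Give both new edges the field $X_e$. This changes the velocity path only through the small change of $\Gamma$.

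Next we cover a disc $A$ whose incoming and outgoing edges have fields $X$ and $X'$. Choose a Möbius coordinate $\zeta$ in which $\partial A$ is the real line, the contact $x$ is $0$, and the incoming side is negative. In this coordinate $X'-X$ is a real quadratic polynomial $q$.

Add ears next to $A$ on the incoming side. For small $\rho$, select three that touch $A$ at points $y_k=-(4-k)\rho+O(\rho^2)$, where $k=1,2,3$. Write
$$q(\zeta)=\sum_{k=1}^3c_k(\zeta-y_k)^2,\qquad c_k\in\mathbf R.$$
The $k$th term preserves both $A$ and the $k$th selected ear. We may therefore add it to the field of the edge between these two discs before inserting the next ear. After the third selected ear, the field is $X'$.

Put $\zeta=\rho\xi$ and let $\rho\to0$. The wall over the selected stretch tends to the real axis. The field added to $X$ tends to
$$\tfrac12q(0)(\xi+3)^2\quad\text{on }[-3,-2],\qquad q(0)\bigl(1-\tfrac12(\xi+1)^2\bigr)\quad\text{on }[-2,-1].$$
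These values lie between $0$ and $q(0)$. So the new velocity path stays arbitrarily close to the old jump at $x$, and its own jumps tend to zero.

Now add ears on both sides of $A$ with the field $X'$, and close the chain by Lemma 4.3(c). Continue the discs of this chain to smooth families as before, except for the last one, which is determined by its three tangencies. Its three neighbors move to first order by $X'$, so it does too. All the new edges in the chain receive the field $X'$.

A *round* consists of adding an ear in every pocket and then covering every old boundary disc. A round changes the wall, the velocity path and the phase arbitrarily little. After one round, all jumps are as small as we wish. Perform further rounds with summable, much smaller errors. The discs have disjoint interiors, so the boundary radii tend to zero, uniformly up to periodicity. After finitely many rounds the front is $\eta$-fine.

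Perform one more round. Adjacent boundary discs $B,B'$ are now consecutive, and both are tangent to a disc $A$ of the preceding stage. Their radii are at most twice that of $A$, because the wall is nearly straight on that scale. Suppose $B'$ were much smaller than $B$. Then $B'$, and with it the wall, would lie deep in the cusp between $A$ and $B$. A nearly straight curve can neither turn around in this cusp nor pass through it. This gives the bound $\Lambda$. ∎

**Lemma 4.6.** *For every $\theta>0$ there is $\gamma>0$ such that every front extends to one whose phase is bounded in absolute value by $\max(\Psi-\gamma,\,2\theta)$.*

*Proof.* Apply Lemma 4.5, and let $o(1)$ denote errors that tend to zero with $\eta$. Normalize a pocket so that its contacts are $0$ and $1$ and the discs lie above the wall. Up to a positive factor, $X_e=e^{i\beta}+o(1)$, where $\beta$ is the phase.

Up to $o(1)$, the two discs have radii $\frac12\cot\varphi$ and $\frac12\tan\varphi$ and touch at $e^{i\varphi}\cos\varphi$. Here $\varphi$ lies in a fixed compact subset of $(0,\pi/2)$. To the same accuracy we may take $Y_e$ to be
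$$Y(z)=e^{-2i\varphi}\bigl(z-e^{i\varphi}\cos\varphi\bigr)^2.$$
Indeed, this parabolic field is real at $0$ and $1$, so it is tangent to both circles. We have $|Y|\le1$ on $[0,1]$, and
$$\int_0^1Y(x)\,dx=\frac{2\cos2\varphi+i\sin2\varphi}{6}.\tag{4.1}$$

Let $\mu(\varphi,\beta)$ be the imaginary part of $e^{-i\beta}$ times this integral. By (4.1), for each $\beta$ it vanishes for at most one $\varphi$. Adding an ear produces two pockets in which $\cot\varphi$ is replaced by $1+\cot\varphi$ and by $\cot\varphi/(1+\cot\varphi)$. Both differ from $\cot\varphi$. By compactness, after adding ears in some pockets we may assume that
$$|\mu|\ge\mu_0\quad\text{in every pocket},$$
where $\mu_0\in(0,1)$ is an absolute constant.

For each boundary disc, let $\sigma$ be the sign of the phase at its contact if the absolute value of that phase is at least $\theta$. Otherwise let $\sigma=0$. Call a pocket *active* if its two discs have the same $\sigma\ne0$. In an active pocket choose $s=\pm1$ so that $\sigma s\mu\le-\mu_0$. In the other pockets put $s=0$. Set
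$$f(x)=s\operatorname{Im}\bigl(e^{-i\beta}Y(x)\bigr).$$

In each pocket choose a smooth function $u$ with $u(0)=u(1)=0$, such that near each endpoint $u'$ equals twice the $\sigma$ of that endpoint. In an active pocket require also that
$$\sigma(u'-f)\ge\mu_0/2\quad\text{on }[0,1].\tag{4.2}$$
This is possible because $|f|\le1$ and $-\sigma\int_0^1f\ge\mu_0$. The functions $u$ can be chosen with uniformly bounded $C^2$ norms.

For a small $\varepsilon>0$, replace $X_e$ by $X_e+\varepsilon sY_e$. This does not alter the motion of any disc.

Near each contact, rotate $\Gamma$ about the center of the disc through the angle $2\varepsilon\sigma$. In each pocket, join the rotated pieces by an arc whose height above $\Gamma$ is $\varepsilon u+O(\varepsilon^2)+o(1)$ in $C^2$. The conditions on $u$ at the endpoints make this possible. For small $\varepsilon$ the new curve is a wall. The new phase along the pocket is
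$$\beta+\varepsilon\bigl(f(x)-u'(x)\bigr)+O(\varepsilon^2)+o(1),$$
and on each jump it lies between its values at the two ends.

Choose $\varepsilon$ small in terms of $\theta$ and $\mu_0$, and then choose $\eta$ much smaller. By (4.2), the absolute value of the phase drops by at least $\varepsilon\mu_0/3$ in every active pocket. In any other pocket $|\beta|\le\theta+o(1)$, so the new phase is at most $2\theta$ in absolute value. Take $\gamma=\varepsilon\mu_0/4$. ∎

*Proof of Theorem 4.1.*

*Step 1: a first front.* For $\lambda<1$ close to $1$, consider the zigzag strip of discs $D_1,D_2,\dots$ with radii proportional to $\lambda^n$, each tangent to the two preceding ones. It converges to a tip. With the tip at $0$ and a suitable real axis, $S(z)=\lambda\bar z$ maps $D_n$ to $D_{n+1}$. So the strip is invariant under the homothety $S^2$.

Attach $m$ tiny strips of this kind to $P^0$, as follows. First add small discs, if necessary, so that there are at least $m$ boundary edges. Then, starting in each of $m$ different cusps, lay a chain of tiny equal discs along one of the two circles. End the chain with $D_1,D_2$, and let the strip point away from the circle.

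Let $Y_n$ be the parabolic field preserving $D_n$ and $D_{n+1}$. We may take $Y_{n+1}=S_*Y_n$. For $\lambda$ near $1$, the points of tangency have arguments near $0$, and the common tangents make angles near $30^\circ$ with the axis. Hence all three coefficients of $Y_1$ have non-zero real and imaginary parts.

On these six real coordinates $S_*$ acts diagonally, with the distinct eigenvalues $\pm\lambda^{-1},\pm1,\pm\lambda$. So $Y_1,\dots,Y_6$ form a real basis of the Möbius fields. By the inverse function theorem, there are smooth functions $s_k(t)$ with $s_k(0)=0$ such that
$$\exp(s_1Y_1)\circ\dots\circ\exp(s_6Y_6)(z)=e^{it}z.$$
Move $D_n$ by the composition of the first $\min(n-2,6)$ factors, for $n\ge3$, and keep all other discs fixed. All tangencies are preserved. This gives a periodic family $P(t)$ in which $P^0$ is at rest and the tail of each tentacle rotates about its tip.

Choose a wall that consists, near each tip, of the two rays tangent to the discs of the tail. There take $X_e(z)=iz$, which is normal to the rays. On the other moving discs, choose contacts at which the normal velocity is non-zero. Then the jumps at all these contacts avoid $0$.

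Finitely many boundary discs have zero velocity. Treat them in order along each side. At such a disc, the incoming and outgoing fields are both tangential. By adding multiples of $Y_e$ to the fields, successively, we make the two values non-zero and equally directed. These jumps then avoid $0$ as well.

Finally, perturb the arcs of the pockets so that they avoid the zeros of their fields. The phase is constant near each end of a side, hence bounded. We have a front.

*Step 2: a common wall.* Fix a small $\theta>0$. Apply Lemma 4.6 finitely many times, and then Lemma 4.5. We obtain an arbitrarily fine front with $\Psi\le3\theta$.

To first order, each boundary disc now moves almost by a translation, in a direction almost parallel to the wall. For small $t>0$, the circles of $P_v(0)$ and $P_v(t)$ therefore cross. They have a common tangent line on the side of the wall, which touches them at different points and makes an angle of at most $4\theta$ with $\Gamma$.

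Near each contact, replace $\Gamma$ by a segment of this line, and interpolate across the pockets. In the normalized coordinates of each pocket, this changes $\Gamma$ by $O(\theta)$ in $C^2$. Fix a sufficiently small $t>0$, and put $P=P(0)$ and $Q=P(t)$. The new curve is a wall for both packings. Moreover, if $\theta$ is small, the following two properties hold.

- **(F)** In every pocket of either packing, with $r$ the larger of the two radii, the arc has length less than $3r$ and curvature less than $\kappa/r$ in absolute value. Here $\kappa$ is a small absolute constant.
- **(G)** No boundary circle of $P$ is equal or tangent to a boundary circle of $Q$.

We check (G). Circles with the same vertex cross. Circles with non-consecutive vertices are disjoint. For consecutive vertices, the bound $\Lambda$ keeps the line of centers away from the normal to the wall. So the motion destroys their tangency at first order.

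By (F), each ear is smaller than the larger disc of its pocket. It touches the wall once and non-degenerately, and depends continuously on the wall. Property (F) is inherited by the new pockets and survives small changes of $\Gamma$. By (G), the contacts of $P$ are distinct from those of $Q$.

*Step 3: filling the domain.* We no longer require periodicity. First we show that ears can be added to $P$ and $Q$ at any boundary edge, preserving (F) and (G), after a small change of $\Gamma$.

Let $B$ be the ear for $P$. It belongs to the family of discs tangent to the two $P$-discs of the edge. A given boundary circle of $Q$ is equal or tangent to only finitely many members of this family.

If the contact of $B$ is not a contact of $Q$, a small push of $\Gamma$ near it replaces $B$ by any nearby member of the family. We choose one that satisfies (G).

Suppose instead that a disc $B'$ of $Q$ has the same contact. By (G), $B'$ is not a member of the family, so it differs from $B$. Rotate $\Gamma$ slightly about the center of $B'$, near this contact. If the new ear had the same contact as $B'$, it would be a member of the family tangent to $B'$ and close to $B$, hence $B$ itself. This is impossible, since $B$ touches $B'$ only at the old contact. We are therefore in the previous case. The ear for $Q$ is added in the same way.

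Next we show that any boundary vertex $v$ can be covered in both packings. Add ears repeatedly at both boundary edges of $v$, with summable changes of $\Gamma$. Let $a$ and $b$ be the contacts of $P_v$ and $Q_v$. Keep the changes so small that $a$ stays away from every disc of $Q$ already present, and $b$ from every disc of $P$.

If this were continued forever, the ears of $P$ would converge to the limiting position of $a$, and those of $Q$ to that of $b$. These two points are distinct. So they have disjoint neighborhoods $U$ and $U'$ such that $U$ misses all discs of $Q$ and $U'$ misses all discs of $P$.

After finitely many ears, we can apply Lemma 4.3(c) to $P$ inside $U$ and to $Q$ inside $U'$, with the same large $N$. Neither change of the wall affects the other packing. Thus $v$ is covered, the two complexes remain identical, and (F) and (G) persist.

Cover the boundary vertices one at a time, in such an order that every vertex is eventually covered. Make the changes of $\Gamma$ rapidly summable in every $C^k$ norm, and small relative to the distance from the tips.

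The wall of Step 2 is chord-arc, since it is smooth away from the tips and self-similar near them. So the walls converge to a chord-arc curve that is smooth away from the tips. Let $\Omega$ be the domain it bounds. Each vertex acquires only finitely many neighbors, so the complexes increase to a locally finite triangulation $\mathbb K$ of an open disc. We obtain two packings $P$ and $Q$ for $\mathbb K$.

The union of the cells of $P$ is open and lies in $\overline\Omega$, hence in $\Omega$. Suppose a point $z\in\Omega$ belongs to no cell. Then at every late stage it lies in a pocket. The two discs of this pocket are created at later and later stages, so their radii tend to zero. The walls are uniformly chord-arc, so the diameter of the pocket tends to zero too. This forces $z\in\partial\Omega$, a contradiction. Hence $P$ fills $\Omega$, and so does $Q$.

Both packings contain $P^0$. They differ on the tentacles. Each tentacle converges to the same tip in $P$ and in $Q$, so the boundary map fixes every tip. ∎

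**Concluding Remarks.** (1) The triangulation in Theorem 4.1 has unbounded degree. This arises only in Step 3, since the earlier complexes are periodic. We expect a counterexample of bounded degree, but have not proved that one exists.

(2) Theorem 3.1 does not decide whether three boundary values determine a packing in a Lipschitz domain that is not tame. The bound on the interior angles is used in Steps 3 and 4 of its proof. The conclusion about two centers holds in all Lipschitz domains.

## References

[BSt] A. F. Beardon and K. Stephenson, *The uniformization theorem for circle packings*, Indiana Univ. Math. J. 39 (1990), 1383–1425.

[CdV] Y. Colin de Verdière, *Un principe variationnel pour les empilements de cercles*, Invent. Math. 104 (1991), 655–669.

[D] T. Dubejko, *Recurrent random walks, Liouville's theorem, and circle packings*, arXiv:math/9505205.

[H] Z.-X. He, *Rigidity of infinite disk patterns*, Ann. of Math. 149 (1999), 1–33.

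[HSc1] Z.-X. He and O. Schramm, *Fixed points, Koebe uniformization and circle packings*, Ann. of Math. 137 (1993), 369–406.

[HSc2] Z.-X. He and O. Schramm, *Hyperbolic and parabolic packings*, Discrete Comput. Geom. 14 (1995), 123–149.

[HSc3] Z.-X. He and O. Schramm, *The inverse Riemann mapping theorem for relative circle domains*, Pacific J. Math. 171 (1995), 157–165.

[KW] D. Krieg and E. Wegert, *Rigidity of circle packings with crosscuts*, arXiv:1411.3228.

[M] A. M. Mishchenko, *Fixed-point index, the Incompatibility Theorem, and torus parametrization*, arXiv:1304.1211.

[N] J. Nash, *$C^1$ isometric imbeddings*, Ann. of Math. 60 (1954), 383–396.

[RS] B. Rodin and D. Sullivan, *The convergence of circle packings to the Riemann mapping*, J. Differential Geom. 26 (1987), 349–360.

[Sc1] O. Schramm, *Rigidity of infinite (circle) packings*, J. Amer. Math. Soc. 4 (1991), 127–149.

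[Sc2] O. Schramm, *Combinatorically prescribed packings and applications to conformal and quasiconformal maps*, Ph.D. thesis, Princeton, 1990; arXiv:0709.0710.

[Sc3] O. Schramm, *Existence and uniqueness of packings with specified combinatorics*, Israel J. Math. 73 (1991), 321–341.
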